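\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{\bf An elementary approach to the Harnack inequality and to
principal eigenfunctions for road-field systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an elliptic system coupling a line with two half-planes, Berestycki,
Ducasse and Rossi established a Harnack inequality, the existence of a
generalized principal eigenfunction, and the convergence of the principal
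eigenvalues of truncated problems. This paper gives simpler proofs of these
three theorems, in the same generality. The Harnack inequality is deduced from
a concavity property on the line, Green's formula with one explicit function,
and the mean value inequality for subharmonic functions. The proof uses no
iteration, no compactness argument and no previously known Harnack inequality.
\end{abstract}

\section{Introduction}

\subsection{A model problem}

Our argument is easiest to describe for the system
\[
\left\{
\begin{array}{rll}
-u''+u&=v|_{y=0}, \quad& x\in\R,\\
-\Delta v&=g(x,y)v, \quad& (x,y)\in\R\times\R^+,\\
-\partial_yv|_{y=0}+v|_{y=0}&=u,\quad & x\in\R,
\end{array}
\right.
\]
where $g$ is bounded and $u,v\geq0$. The Harnack inequality asserts that, on a
bounded set, all the values of $u$ and $v$ are comparable.

The two unknowns appear to control each other in a circular way. However, the
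first equation is an ordinary differential equation with a non-negative source.
After a change of variables, $u$ is therefore a non-negative \emph{concave}
function, and its values are comparable to one another whatever $v$ is. What
remains is a scalar problem for $v$ with known boundary data. This leads to the
chain
\[
\sup v\;\lesssim\;\iint v+\sup u\;\lesssim\;\int v|_{y=0}+\sup u
\;\lesssim\;\sup u\;\lesssim\;\inf u\;\lesssim\;\inf v,
\]
where $\lesssim$ denotes an inequality up to a constant and each term is taken
over a suitable bounded set. The first link is the mean value inequality. The
second is Green's formula with a function of the form
$\cos(\omega x)\sinh(k(\ell-y))$. The third is an integration by parts on the
line, and the fourth is concavity. The last is a comparison with the same
explicit function.

\subsection{The road-field model}

Systems of this type come from the model of H.~Berestycki, J.-M.~Roquejoffre and
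L.~Rossi \cite{BRR}, in which a population lives in a \emph{field} and on a
\emph{road}, diffuses at a different rate in each, and passes from one to the
other. To treat heterogeneous fields, H.~Berestycki, R.~Ducasse and L.~Rossi
\cite{BDR1} defined a generalized principal eigenvalue for the linearized
system. Its sign decides between persistence and extinction for an ecological
niche \cite{BDR2}, and for a periodic medium, as shown by E.~Affili \cite{Aff}.
These applications rest on the main results of \cite{BDR1}, which are
Theorems \ref{thm:gpef}, \ref{thm:truncated} and \ref{thm:Harnack} below.

\subsection{Related works and perspectives}

The closest work is \cite{BDR1}, and we know of no other proof of these theorems
in this generality. There, the Harnack inequality is obtained in three stages:
the scalar weak Harnack inequality is applied to each component, a Moser
iteration is carried out for the coupled system, and a compactness argument
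compares the components. We replace all three by the chain above. For the
truncated problem, \cite{BDR1} applies the strong form of the Krein-Rutman
theorem in $C^1$, which calls for Hopf's lemma at the corners of a half-disk.
We work in $L^2$, where no boundary point lemma is needed.

Several ingredients are borrowed. From \cite{BDR1} we take the remark that each
component is a scalar supersolution, the conjugation and reflection used in the
Appendix, and the weights in the bilinear form \eqref{form}, whose symmetric
part is the numerator of their Rayleigh quotient. No result of \cite{BDR1} is
used. Constructing an eigenfunction by exhaustion is the method of H.~Berestycki,
L.~Nirenberg and S.~Varadhan \cite{BNV}, see also \cite{BR}. It was applied to
road-field systems with periodic exchanges by T.~Giletti, L.~Monsaingeon and
M.~Zhou \cite{GMZ}. Removing a zero-order term by adding a variable, and testing
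against an adjoint eigenfunction, are classical devices. For Harnack
inequalities for cooperative systems whose components share one domain, we refer
to \cite{AGM}.

Our proof relies on the road being one-dimensional. It does not apply as it
stands to bulk-surface systems in higher dimension, where supersolutions on the
surface satisfy no Harnack inequality.

\section{Hypotheses and main results}

\subsection{Setting and definitions}

Throughout, $i\in\{1,2\}$. The constants $D,d_i,\mu_i,\nu_i$ are positive, the
constants $c,c_i$ are real, and $a_i\in L^\infty(\R\times\R^+)$. (The local
Lipschitz continuity of $a_i$ assumed in \cite{BDR1} will not be needed.) For a
triplet $U=(u,v_1,v_2)$ we set
\begin{align*}
L_0U&:=Du''+cu'+\nu_1v_1|_{y=0}+\nu_2v_2|_{y=0}-(\mu_1+\mu_2)u,\\
L_iv_i&:=d_i\Delta v_i+c_i\partial_xv_i+a_iv_i,\\
B_iU&:=d_i\partial_yv_i|_{y=0}+\mu_iu-\nu_iv_i|_{y=0},
\end{align*}
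and we study the system
\begin{equation}\label{eig}
L_0U+\lambda u=0,\qquad L_iv_i+\lambda v_i=0,\qquad B_iU=0 .
\end{equation}
A \emph{supersolution} satisfies \eqref{eig} with each sign $=$ replaced by
$\leq$. Differential relations hold almost everywhere. Inequalities between
triplets, and the positive and negative parts $U^\pm\geq0$, are understood
componentwise.

Let $B_R$ be the open disk of radius $R$ centered at the origin, and let
\[
I_R:=(-R,R),\qquad \Omega_R:=B_R\cap\{y>0\},\qquad Q_R:=I_R\times(0,R).
\]
We identify $I_R$ with $I_R\times\{0\}$ and write
$\Gamma_R:=\partial\Omega_R\setminus I_R$ for the arc. Fix $p\in(2,\infty)$ and
put
\[
X_R:=W^{2,p}(I_R)\times\big(W^{2,p}(\Omega_R)\big)^2 .
\]
The elements of $X_R$ are $C^1$ up to the boundary. We denote by $X_\infty$ the
set of triplets on $I_\infty:=\R$ and $\Omega_\infty:=\R\times\R^+$ whose
restrictions belong to every $X_R$. The \emph{generalized principal eigenvalue}
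is
\begin{equation}\label{gpe}
\lambda_1:=\sup\big\{\lambda\in\R\ :\ \eqref{eig}\text{ has a supersolution }
U\in X_\infty,\ U\geq0,\ U\not\equiv0\big\}.
\end{equation}
The proofs will show that it does not depend on $p$.

\subsection{The three theorems}

\begin{theorem}\label{thm:gpef}
The number $\lambda_1$ is finite, and \eqref{eig} with $\lambda=\lambda_1$ has a
solution in $X_\infty$ whose three components are positive.
\end{theorem}

This solution is a limit of solutions of the truncated problem
\begin{equation}\label{trunc}
U\in X_R\ \text{ solves \eqref{eig}},\qquad u(\pm R)=0,\qquad
v_1=v_2=0\ \text{ on }\Gamma_R .
\end{equation}

\begin{theorem}\label{thm:truncated}
For each $R>0$ there is exactly one real number $\lambda=\lambda_1^R$ for which
\eqref{trunc} has a solution that is positive in $I_R$ and $\Omega_R$. The map
$R\mapsto\lambda_1^R$ is strictly decreasing, and $\lambda_1^R\to\lambda_1$ as
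$R\to+\infty$.
\end{theorem}

We state the Harnack inequality in the local and uniform form needed to pass to
the limit. As $\Omega_R\subset Q_R$, it contains \cite[Theorem 2.3]{BDR1}.

\begin{theorem}\label{thm:Harnack}
Let $R,K>0$, and let $f,g_1,g_2$ be measurable with $|f|,|g_i|\leq K$. Let
$u\in W^{2,p}(I_{R+4})$ and $v_1,v_2\in W^{2,p}(Q_{R+4})$ be non-negative and
satisfy
\begin{equation}\label{lin}
\left\{
\begin{array}{rll}
-Du''-cu'+(\mu_1+\mu_2-f)u&=\nu_1v_1+\nu_2v_2\quad&\text{on }I_{R+4},\\
-d_i\Delta v_i-c_i\partial_xv_i&=g_iv_i\quad&\text{in }Q_{R+4},\\
-d_i\partial_yv_i+\nu_iv_i&=\mu_iu\quad&\text{on }I_{R+4}.
\end{array}
\right.
\end{equation}
Then
\[
\max\Big\{\sup_{I_R}u,\ \sup_{Q_R}v_1,\ \sup_{Q_R}v_2\Big\}\leq
C\min\Big\{\inf_{I_R}u,\ \inf_{Q_R}v_1,\ \inf_{Q_R}v_2\Big\},
\]
where $C$ depends only on $R$, $K$ and $D,d_i,c,c_i,\mu_i,\nu_i$.
\end{theorem}

Section \ref{sec:Harnack} contains the proof of Theorem \ref{thm:Harnack}. In
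Section \ref{sec:gpe} we solve the truncated problem and then obtain Theorems
\ref{thm:gpef} and \ref{thm:truncated} together. A regularity lemma is deferred
to the Appendix.

\section{The Harnack inequality}\label{sec:Harnack}

In this section $C$ denotes positive constants with the dependence described in
Theorem \ref{thm:Harnack}, unless stated otherwise. We use one lemma for the
road and one for the field.

\begin{lemma}\label{lem:road}
Under the hypotheses of Theorem \ref{thm:Harnack},
\[
C^{-1}u(0)\leq u\leq Cu(0)\ \text{ on }I_{R+3},\qquad
\int_{I_{R+2}}v_i(x,0)\,dx\leq Cu(0).
\]
\end{lemma}

\begin{lemma}\label{lem:field}
Let $M,\kappa>0$ and $\ell:=R+2$. Suppose that $w\in W^{2,p}(Q_\ell)$ is
non-negative and that
\[
|\Delta w|\leq Mw\ \text{ in }Q_\ell,\qquad
b:=-\partial_yw+\kappa w\geq0\ \text{ on }I_\ell .
\]
Then, with $C$ depending only on $R,M,\kappa$,
\[
\inf_{I_\ell}b\leq C\inf_{Q_R}w,\qquad
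\sup_{Q_R}w\leq C\Big(\sup_{I_\ell}b+\int_{I_\ell}w(x,0)\,dx\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:road}]
With $M:=K+\mu_1+\mu_2$, the first equation of \eqref{lin} gives
\begin{equation}\label{ode}
-Du''-cu'+Mu\geq\nu_1v_1(\cdot,0)+\nu_2v_2(\cdot,0)\geq0 .
\end{equation}
Let $\alpha$ and $\alpha+\gamma$, with $\gamma>0$, be the two roots of
$Ds^2+cs=M$. Define $h$ by $u(x)=e^{\alpha x}h(e^{\gamma x})$. Then
\[
Du''+cu'-Mu=D\gamma^2e^{(\alpha+2\gamma)x}\,h''(e^{\gamma x}),
\]
so $h$ is non-negative and concave on the interval
$J:=\{e^{\gamma x}:x\in I_{R+4}\}$. Concavity yields
$h(s)\geq h(t)\operatorname{dist}(s,\partial J)/|J|$ for all $s,t\in J$. This
proves the first assertion.

Next, fix $0\leq\zeta\in C_c^\infty(I_{R+3})$ with $\zeta=1$ on $I_{R+2}$.
Multiplying \eqref{ode} by $\zeta$ and integrating by parts, we get
\[
\nu_i\int_{I_{R+2}}v_i(x,0)\,dx\leq\int_{I_{R+3}}u\,(-D\zeta''+c\zeta'+M\zeta)
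\leq Cu(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:field}]
Set $\omega:=\pi/(2\ell)$, $k:=\sqrt{\omega^2+M+1}$ and
\[
\chi(x,y):=\cos(\omega x)\sinh\big(k(\ell-y)\big).
\]
In $Q_\ell$ we have $\chi>0$ and $\Delta\chi=(M+1)\chi$, and $\chi$ is bounded
away from $0$ in $Q_{R+1}$. On the three sides of $Q_\ell$ other than $I_\ell$,
we have $\chi=0$ and $\partial_n\chi\leq0$, where $n$ is the outer normal. On
$I_\ell$,
\[
-\partial_y\chi+\kappa\chi\leq A:=k\cosh(k\ell)+\kappa\sinh(k\ell).
\]

\step{Step 1. Lower bound.}
Let $z:=A^{-1}(\inf b)\chi-w$. Then $\Delta z\geq Mz$ in $Q_\ell$,
$\partial_yz\geq\kappa z$ on $I_\ell$, and $z\leq0$ on the other three sides.
Hence
\[
\int_{Q_\ell}\big(|\nabla z^+|^2+M(z^+)^2\big)
\leq\int_{Q_\ell}\big(|\nabla z^+|^2+z^+\Delta z\big)
=-\int_{I_\ell}z^+\partial_yz\leq0 .
\]
Thus $w\geq A^{-1}(\inf b)\chi$, which gives the first inequality.

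\step{Step 2. Integral bound.}
We have $\Delta w\leq Mw$ in $Q_\ell$ and $\partial_yw\leq\kappa w$ on $I_\ell$.
In Green's formula, the three other sides contribute
$\int w\,\partial_n\chi\leq0$. Therefore
\[
\int_{Q_\ell}w\chi\leq\int_{Q_\ell}(w\Delta\chi-\chi\Delta w)
\leq\int_{I_\ell}(\chi\,\partial_yw-w\,\partial_y\chi)\leq A\int_{I_\ell}w .
\]
It follows that $\int_{Q_{R+1}}w\leq C\int_{I_\ell}w$.

\step{Step 3. Upper bound.}
Let $\bar b:=\sup b$. On the square $(-\ell,\ell)^2$, define the continuous
function
\[
W(x,y):=w(x,|y|)+\bar b\,|y| .
\]
Across $y=0$, the derivative $\partial_yW$ jumps by
$2(\kappa w-b+\bar b)\geq0$. Hence $\Delta W\geq-MW$ in the sense of
distributions, and $e^{t\sqrt M}\,W(x,y)$ is a subharmonic function of the three
variables $(x,y,t)$. For $P\in Q_R$, its value at $(P,0)$ is at most its mean
over the unit ball centered at $(P,0)$. Consequently
\[
w(P)\leq W(P)\leq C\int_{(-R-1,R+1)^2}W\leq C\Big(\bar b+\int_{Q_{R+1}}w\Big),
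\]
and Step 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Harnack}]
The function $w:=e^{c_ix/(2d_i)}v_i$ satisfies
\[
\Delta w=\Big(\frac{c_i^2}{4d_i^2}-\frac{g_i}{d_i}\Big)w\ \text{ in }Q_{R+2},
\qquad
-\partial_yw+\frac{\nu_i}{d_i}w=\frac{\mu_i}{d_i}e^{c_ix/(2d_i)}u=:b
\ \text{ on }I_{R+2}.
\]
By Lemma \ref{lem:road}, $C^{-1}u(0)\leq b\leq Cu(0)$ and
$\int_{I_{R+2}}w\leq Cu(0)$. Lemma \ref{lem:field} then gives
$C^{-1}u(0)\leq v_i\leq Cu(0)$ in $Q_R$. By Lemma \ref{lem:road}, $u$ obeys the
same bounds on $I_R$.
\end{proof}

\section{The generalized principal eigenvalue}\label{sec:gpe}

Besides the Lax-Milgram, trace and Sobolev embedding theorems, we use three
classical facts. In the first two, $\mathcal A$ is a scalar operator on a domain
$\mathcal O$ of $\R$ or $\R^2$, equal to a positive multiple of the Laplacian
plus lower-order terms with bounded coefficients, and
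$w\in W^{2,p}_{loc}(\mathcal O)$.
\begin{itemize}
\item[(a)] If $w\geq0$ and $\mathcal Aw\leq0$, then $w>0$ or $w\equiv0$
\cite[Theorem 9.6]{GT}.
\item[(b)] If $\mathcal O'\Subset\mathcal O$, then
$\|w\|_{W^{2,p}(\mathcal O')}\leq
C(\|w\|_{L^p(\mathcal O)}+\|\mathcal Aw\|_{L^p(\mathcal O)})$, where $C$ depends
only on $p$, the domains and the bounds on the coefficients. Moreover, if
$z\in H^1_0(B_R)$ and $\Delta z\in L^q(B_R)$ with $2\leq q<\infty$, then
$z\in W^{2,q}(B_R)$ \cite[Theorems 9.11 and 9.15]{GT}.
\item[(c)] If a compact linear operator on a real $L^2$ space preserves
non-negativity and has spectral radius $\rho>0$, then $\rho$ is an eigenvalue
with a non-negative eigenvector (Krein-Rutman, see \cite[Theorem 19.2]{Dei}).
\end{itemize}

We first record a positivity property.

\begin{lemma}\label{lem:pos}
Let $0<R\leq\infty$, and let $U\in X_R$ be a supersolution of \eqref{eig} with
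$U\geq0$, $U\not\equiv0$. Then $u>0$ on $I_R$ and $v_i>0$ on $\Omega_R\cup I_R$.
\end{lemma}

\begin{proof}
Each component is a scalar supersolution, so by (a) it is positive in its open
domain or identically zero. Suppose that $u\equiv0$. Then
$L_0U+\lambda u\leq0$ forces $v_i=0$ on $I_R$, and $B_iU\leq0$ together with
$v_i\geq0$ forces $\partial_yv_i=0$ there. The extension of $v_i$ by zero is
thus a $W^{2,p}_{loc}$ supersolution in $B_R$, and $v_i\equiv0$ by (a). This
contradicts $U\not\equiv0$, so $u>0$. Finally, $v_i$ cannot vanish at a point of
$I_R$, because $B_iU\leq0$ would give $\partial_yv_i<0$ at that point.
\end{proof}

\subsection{The truncated problem}

Fix $R\in(0,\infty)$ and let $m:=1+\max_i\|a_i\|_{L^\infty}$.

\begin{prop}\label{prop:trunc}
There is $\lambda_1^R>-m$ such that \eqref{trunc} with $\lambda=\lambda_1^R$ has
a solution $U_R$ that is positive in $I_R$ and $\Omega_R$. If $W\in X_R$,
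$W\geq0$, $W\not\equiv0$, is a supersolution of \eqref{eig} for some $\lambda$,
then $\lambda\leq\lambda_1^R$, with equality if and only if $W$ solves
\eqref{trunc} for that $\lambda$.
\end{prop}

We prove this through a weak formulation. Let $\HH_R$ be the space of triplets
in $H^1(I_R)\times(H^1(\Omega_R))^2$ that vanish at $\pm R$ and on $\Gamma_R$
respectively. Put $\beta_i:=\nu_i/\mu_i$. For $U=(u,v_1,v_2)$ and
$\Phi=(\phi,\psi_1,\psi_2)$, define
\[
\langle U,\Phi\rangle:=\int_{I_R}u\phi+\sum_i\beta_i\int_{\Omega_R}v_i\psi_i
\]
and
\begin{equation}\label{form}
\begin{split}
\E(U,\Phi):={}&\int_{I_R}(Du'\phi'-cu'\phi)
+\sum_i\frac1{\mu_i}\int_{I_R}(\mu_iu-\nu_iv_i)(\mu_i\phi-\nu_i\psi_i)\\
&+\sum_i\beta_i\int_{\Omega_R}
\big(d_i\nabla v_i\cdot\nabla\psi_i-c_i\psi_i\partial_xv_i-a_iv_i\psi_i\big).
\end{split}
\end{equation}
For $U\in X_R$ and $\Phi\in\HH_R$, integration by parts gives
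\begin{equation}\label{green}
\E(U,\Phi)=-\int_{I_R}\phi\,L_0U
-\sum_i\beta_i\Big(\int_{\Omega_R}\psi_i\,L_iv_i+\int_{I_R}\psi_i\,B_iU\Big).
\end{equation}
The following lemma, proved in the Appendix, reduces to (b).

\begin{lemma}\label{lem:reg}
\emph{(i)} A triplet $U$ solves \eqref{trunc} if and only if $U\in\HH_R$ and
$\E(U,\Phi)=\lambda\langle U,\Phi\rangle$ for all $\Phi\in\HH_R$.

\emph{(ii)} Let $r,\Lambda>0$. If $U\in X_{r+2}$ solves \eqref{eig} with
$|\lambda|\leq\Lambda$, then $\|U\|_{X_r}\leq C\|U\|_{L^\infty}$, where $C$ does
not depend on $U$ or $\lambda$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:trunc}]
Write $\E_m:=\E+m\langle\cdot,\cdot\rangle$.

\step{Step 1. The resolvent.}
The drift terms of $\E$ are antisymmetric on $\HH_R$, because the drifts are
parallel to the road. Hence $\E_m$ is bounded and coercive on $\HH_R$. By the
Lax-Milgram theorem, the conditions
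\[
TF\in\HH_R,\qquad \E_m(TF,\Phi)=\langle F,\Phi\rangle
\quad\text{for all }\Phi\in\HH_R
\]
define an operator $T$ on $L^2(I_R)\times(L^2(\Omega_R))^2$, which is compact by
Rellich's theorem. Its adjoint $T^*$ for $\langle\cdot,\cdot\rangle$ is the same
operator for the system with drifts $-c,-c_i$.

Let $Y=(u,v_1,v_2)$ be an $H^1$ triplet with $Y^-\in\HH_R$. We claim that
\begin{equation}\label{comp}
\E_m(Y,\Phi)\geq0\ \text{ for all }0\leq\Phi\in\HH_R
\quad\Longrightarrow\quad Y\geq0 .
\end{equation}
Indeed, the choice $\Phi=Y^-$ gives
\[
\E_m(Y^-,Y^-)\leq\E_m(Y^+,Y^-)=-\sum_i\nu_i\int_{I_R}(u^+v_i^-+u^-v_i^+)\leq0,
\]
so $Y^-=0$. In particular, $T$ and $T^*$ preserve non-negativity.

\step{Step 2. Existence.}
Consider
\[
Z:=\Big(e^{-cx/(2D)}\cos\frac{\pi x}{2R},\,0,\,0\Big)\in\HH_R,\qquad
\sigma:=m+\mu_1+\mu_2+\frac{c^2}{4D}+\frac{D\pi^2}{4R^2}.
\]
Since $B_iZ\geq0$, formula \eqref{green} shows that
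$\E_m(Z,\Phi)\leq\sigma\langle Z,\Phi\rangle$ for $0\leq\Phi\in\HH_R$. By
\eqref{comp}, $\sigma TZ\geq Z$. Hence $\sigma^nT^nZ\geq Z$ for all $n$, and the
common spectral radius $\rho$ of $T$ and $T^*$ is at least $1/\sigma$.

By (c), there are non-negative, non-zero triplets $U_R,\Phi_R$ with
$TU_R=\rho U_R$ and $T^*\Phi_R=\rho\Phi_R$. Set $\lambda_1^R:=1/\rho-m$. By
Lemma \ref{lem:reg}(i), $U_R$ solves \eqref{trunc} with $\lambda=\lambda_1^R$,
and $\Phi_R$ solves the same problem with reversed drifts. Both are positive by
Lemma \ref{lem:pos}.

\step{Step 3. Comparison with supersolutions.}
Let $W$ and $\lambda$ be as in the statement, and let $Y:=W-(\lambda+m)TW$. The
traces of $Y$ at $\pm R$ and on $\Gamma_R$ are those of $W$, so $Y^-\in\HH_R$.
By \eqref{green} and \eqref{comp}, $Y\geq0$. Therefore
\[
0\leq\langle Y,\Phi_R\rangle
=\rho\,(\lambda_1^R-\lambda)\,\langle W,\Phi_R\rangle .
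\]
As $\Phi_R$ is positive, $\lambda\leq\lambda_1^R$, with equality exactly when
$Y=0$. By Lemma \ref{lem:reg}(i), $Y=0$ means that $W$ solves \eqref{trunc}.
\end{proof}

\begin{remark}
The triplet $U_R$ is unique up to a scalar factor, though we shall not need
this. If $TU=\rho U$, then $\rho U^\pm\leq TU^\pm$, and pairing with $\Phi_R$
shows that equality holds. So $U^\pm$ solve \eqref{trunc}. If in addition
$u(0)=0$, both vanish by Lemma \ref{lem:pos}.
\end{remark}

\subsection{Passage to the limit}

\begin{proof}[Proofs of Theorems \ref{thm:gpef} and \ref{thm:truncated}]
Proposition \ref{prop:trunc} gives the existence and uniqueness of
$\lambda_1^R$.

\step{Step 1. Monotonicity and upper bound.}
If $R'>R$, the restriction of $U_{R'}$ to $I_R,\Omega_R$ is a positive solution
of \eqref{eig} whose first component does not vanish at $R$. By Proposition
\ref{prop:trunc}, $\lambda_1^{R'}<\lambda_1^R$. Thus $\lambda_1^R$ decreases to
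a limit $\bar\lambda\geq-m$. Any supersolution admissible in \eqref{gpe} is
positive by Lemma \ref{lem:pos}, so the same proposition applies to its
restrictions. It follows that $\lambda_1\leq\bar\lambda$.

\step{Step 2. Construction of the eigenfunction.}
Normalize $U_R$ so that its first component equals $1$ at $x=0$. Fix $r>0$. For
$R\geq2(r+6)$ we have $Q_{r+6}\subset\Omega_R$, and $U_R$ solves \eqref{lin}
there with $f=\lambda_1^R$ and $g_i=a_i+\lambda_1^R$. These coefficients are
bounded independently of $R$. By Theorem \ref{thm:Harnack}, $U_R$ is bounded on
$I_{r+2}$ and $\Omega_{r+2}$ independently of $R$. By Lemma \ref{lem:reg}(ii),
it is bounded in $X_r$.

A diagonal extraction provides $R_n\to+\infty$ such that $U_{R_n}$ converges,
weakly in every $X_r$ and locally in $C^1$ up to the road, to some
$U\in X_\infty$. The limit is non-negative, has $u(0)=1$, and solves
\eqref{eig} with $\lambda=\bar\lambda$. It is positive by Lemma \ref{lem:pos}.
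It is also admissible in \eqref{gpe}, so $\lambda_1\geq\bar\lambda$. Hence
$\lambda_1=\bar\lambda$, and both theorems follow.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
We treat one side of the field at a time and omit the index $i$.

\step{Step 1. Reduction to an equation in a disk.}
Suppose that $v\in H^1(\Omega_s)$ is a weak solution of
$Lv+\lambda v=0$ in $\Omega_s$ with $-d\partial_yv+\nu v=\mu u$ on $I_s$. Let
$\tilde u\in W^{2,p}(\Omega_s)$ satisfy $\tilde u=u$ and $\partial_y\tilde u=0$
on $I_s$. Then $v-\frac\mu\nu\tilde u$ satisfies the homogeneous Robin
condition, and
\[
w:=e^{-\nu y/d}\Big(v-\frac\mu\nu\tilde u\Big)
\]
satisfies the Neumann condition. (In the weak formulation, use
$e^{-\nu y/d}\psi$ as a test function and write
$\int_{I_s}w\psi=-\int_{\Omega_s}\partial_y(w\psi)$.) Extend $w$, $a$ and
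$F:=-\frac\mu\nu e^{-\nu y/d}(L+\lambda)\tilde u$ as even functions of $y$.
Then, weakly in $B_s$,
\begin{equation}\label{disk}
d\Delta w+c\,\partial_xw+2\nu\operatorname{sgn}(y)\,\partial_yw
+\Big(a+\lambda+\frac{\nu^2}{d}\Big)w=F,
\end{equation}
and $\|F\|_{L^p(B_s)}\leq C\|\tilde u\|_{W^{2,p}(\Omega_s)}$.

\step{Step 2. Proof of (ii).}
Applying (b) to the equation on the road gives
$\|u\|_{W^{2,p}(I_{r+1})}\leq C\|U\|_{L^\infty}$. Take $s=r+1$ and
$\tilde u(x,y)=u(x)$. Since $\partial_yw=0$ on $I_s$, the even extension of $w$
lies in $W^{2,p}(B_s)$. Applying (b) to \eqref{disk} bounds
$\|w\|_{W^{2,p}(B_r)}$, hence $\|v\|_{W^{2,p}(\Omega_r)}$, by
$C\|U\|_{L^\infty}$.

\step{Step 3. Proof of (i).}
In view of \eqref{green}, it suffices to show that a weak solution $U\in\HH_R$
belongs to $X_R$. Traces of $H^1(\Omega_R)$ functions lie in $L^p(I_R)$, so the
equation on the road gives $u\in W^{2,p}(I_R)$. To obtain a function $\tilde u$
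that vanishes on $\Gamma_R$, set
\[
h(x):=\frac{u(x)}{R^2-x^2}
=\frac1{2R}\Big(\frac{u(x)}{R-x}+\frac{u(x)}{R+x}\Big),\qquad
\tilde u(x,y):=u(x)-y^2h(x).
\]
As $u(R)=0$, we have $u(x)/(R-x)=-\int_0^1u'(R+t(x-R))\,dt$. By Minkowski's
inequality, the derivative of this function has $L^p$ norm at most
$\|u''\|_{L^p}\int_0^1t^{1-1/p}\,dt$. The same argument applies to
$u(x)/(R+x)$, so $h\in W^{1,p}(I_R)$. Moreover, in $\Omega_R$,
\[
|y^2h''|\leq|(R^2-x^2)h''|=|u''+4xh'+2h| .
\]
Therefore $\tilde u\in W^{2,p}(\Omega_R)$, and Step 1 applies with $s=R$ and
$w\in H^1_0(B_R)$. By \eqref{disk}, $\Delta w\in L^2(B_R)$, so (b) gives
$w\in H^2(B_R)\subset W^{1,p}(B_R)$. Then \eqref{disk} shows that
$\Delta w\in L^p(B_R)$, and (b) gives $w\in W^{2,p}(B_R)$. Hence
$v\in W^{2,p}(\Omega_R)$.
\end{proof}

\end{document}
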